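# The Boussinesq system in bounded Lipschitz domains: velocities in $BMO^{-1}$ and the optimal range of critical Besov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the three-dimensional Boussinesq system, with no-slip and Neumann boundary conditions, in an arbitrary bounded Lipschitz domain. The initial velocity lies in $B^{3/p-1}_{p,\infty}$, $3<p<\infty$, or in $BMO^{-1}$ when $p=\infty$. The initial temperature lies in the Neumann Besov space $B^{3/r-3}_{r,\infty}$, where $1/p+1/r>2/3$. Small data give global solutions that converge exponentially to equilibrium. The condition on $(p,r)$ is necessary for smooth dependence on the data. For zero temperature, this is the Koch–Tataru theorem in Lipschitz domains. We also remove the $C^{1,\alpha}$ assumption from Gaudin's existence and uniqueness theorems. The main tool is a weighted, uniformly local estimate for the Stokes resolvent with forcing in divergence form.

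## 1 Introduction

### 1.1 Earlier work and the main theorems

Let $\Omega\subset\mathbb R^3$ be a bounded connected Lipschitz domain with outer normal $n$, and let $\nu,\kappa>0$. The velocity $u$, pressure $\pi$ and temperature $\theta$ of a buoyant fluid satisfy
$$
\left\{\begin{aligned}
\partial_tu-\nu\Delta u+\nabla\pi+\operatorname{div}(u\otimes u)&=\theta e_3,\quad \operatorname{div}u=0&&\text{in }(0,T)\times\Omega,\\
\partial_t\theta-\kappa\Delta\theta+\operatorname{div}(\theta u)&=0&&\text{in }(0,T)\times\Omega,\\
u=0,\quad\partial_n\theta&=0&&\text{on }(0,T)\times\partial\Omega,\\
(u,\theta)(0)&=(u_0,\theta_0).
\end{aligned}\right.\tag{BSQ}
$$
A space of data is critical if it has the scaling $(\lambda u_0(\lambda x),\lambda^3\theta_0(\lambda x))$.

On $\mathbb R^3$, the Navier–Stokes equations are well posed for small data in $L^3$ [Kat], in $\dot B^{3/p-1}_{p,\infty}$ [Can] and in $BMO^{-1}$ [KT], but not in $\dot B^{-1}_{\infty,\infty}$ [BP]. The Boussinesq system was solved in $L^3\times L^1$ by Brandolese and He [BH], and in $L^3\times\dot B^{-1}_{3/2,2}$ by Brandolese and Monniaux [BM].

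In Lipschitz domains, the Leray projection $\mathbb P$ is in general bounded on $L^m$ only for $m$ in a neighbourhood of $[3/2,3]$ [FMM]. Within that range, Mitrea and Monniaux [MM] and Tolksdorf [Tol] solved the Navier–Stokes equations at the level of $H^{1/2}$ and $L^3$. The closest work is that of Gaudin [Gau]. He solves (BSQ) for data in $B^0_{3,2}\times B^{-1}_{3/2,2}$ in $C^{1,\alpha}$ domains with $\alpha>1/3$, and for data in $B^0_{3,1}\times B^{-1}_{3/2,1}$ in Lipschitz domains. In both cases, uniqueness of weak solutions requires the $C^{1,\alpha}$ assumption. He leaves open whether that assumption can be removed.

Shen [Sh2] has since proved that the Stokes semigroup is analytic on $L^m_\sigma$ up to $m=\infty$ in three-dimensional Lipschitz domains. That theorem concerns solenoidal data, whereas the nonlinear term requires estimates for the semigroup composed with $\mathbb P\operatorname{div}$.

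We now define our spaces of data. For a matrix field $F$, let $\mathbb P\operatorname{div}F$ be the functional $\varphi\mapsto-\int_\Omega F:\nabla\varphi$ on the space $H^1_{0,\sigma}$ of divergence-free fields in $H^1_0(\Omega)^3$. With the quotient norms, set
$$
\mathcal V_p=\mathbb P\operatorname{div}B^{3/p}_{p,\infty}(\mathbb R^3)\quad(3<p<\infty),\qquad \mathcal V_\infty=\mathbb P\operatorname{div}BMO(\mathbb R^3).
$$
These spaces contain the restrictions of all fields in $B^{3/p-1}_{p,\infty}(\mathbb R^3)$ and $BMO^{-1}(\mathbb R^3)$ respectively, modulo gradients. For solenoidal fields, $B^0_{3,2}\subset L^3\subset L^{3,\infty}\subset\mathcal V_p\subset\mathcal V_\infty$.

Let $\Delta_N$ be the Neumann Laplacian. For $1<r<\infty$, let $\mathcal T_r$ consist of the continuous functionals on $D(\Delta_N^\infty)$ such that
$$
\|\theta_0\|_{\mathcal T_r}=\sup_{0<t<1}t^{\frac32(1-\frac1r)}\|e^{\kappa t\Delta_N}\theta_0\|_{L^r}<\infty .
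$$
This space increases with $r$ and contains all finite measures on $\overline\Omega$. For $r<2$ it equals $B^{3/r-3}_{r,\infty,0}(\Omega)$. We write $\bar\theta_0=|\Omega|^{-1}\langle\theta_0,1\rangle$.

Mild solutions are defined in Section 1.2, weak solutions in Definition 3.1, and the solution space $E_T$ in Notation 2.7.

**Theorem 1.1.** *Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain. Let $3<p\le\infty$ and $1<r<\infty$ satisfy*
$$\frac1p+\frac1r>\frac23.\tag{1.1}$$
*There are $\varepsilon,\varepsilon_1,\mu,C>0$ such that the following holds for $(u_0,\theta_0)\in\mathcal V_p\times\mathcal T_r$.*

*(i) If $D:=\|u_0\|_{\mathcal V_p}+\|\theta_0-\bar\theta_0\|_{\mathcal T_r}<\varepsilon$, then (BSQ) has a global mild solution with $(u,\theta-\bar\theta_0)\in E_\infty$. It depends analytically on the data, and*
$$t^{1/2}\|u(t)\|_{L^\infty}+t^{3/2}\|\theta(t)-\bar\theta_0\|_{L^\infty}\le CDe^{-\mu t},\qquad t>0.\tag{1.2}$$

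*(ii) If the distance from $(u_0,\theta_0)$ to $L^\infty\times L^\infty$ is less than $\varepsilon$, there is a mild solution with $(u,\theta-\bar\theta_0)\in E_T$ for some $T>0$.*

*In both cases the solution is a weak solution. It is the only mild solution in $E_T$ whose $E_\tau$-norm is less than $\varepsilon_1$ for some $\tau>0$.*

**Theorem 1.2.** *Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain. Let $(u_0,\theta_0)\in B^0_{3,2}(\Omega)^3\times B^{-1}_{3/2,2,0}(\Omega)$, with $\operatorname{div}u_0=0$ and $u_0\cdot n=0$. Take $r=3/2$ and $3<p<\infty$. Then case (ii) of Theorem 1.1 always applies, and in either case*
$$(u,\theta-\bar\theta_0)\in C_b\big([0,T);B^0_{3,2}\times B^{-1}_{3/2,2,0}\big)\cap L^2\big(0,T;W^{1,3}_0\times L^{3/2}\big).$$
*In case (i), $T=\infty$ and this pair decays exponentially in $B^0_{3,2}\times B^{-1}_{3/2,2,0}$. On any finite interval there is at most one weak solution in*
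$$L^\infty\big(B^0_{3,2}\times B^{-1}_{3/2,2,0}\big)\cap L^2\big(B^1_{3,\infty}\times B^0_{3/2,\infty}\big).\tag{1.3}$$

We add some comments.

- Theorem 1.2 extends [Gau, Thm. 1.1] to all Lipschitz domains, with more regularity and with smallness required only in a weaker norm. It also removes the $C^{1,\alpha}$ assumption from [Gau, Thm. 1.2]; see Remark 3.2.
- Theorem 1.1 covers all data in $L^3_\sigma\times L^1$ locally in time. Globally, it covers small $BMO^{-1}$ velocities with small measures as temperatures.
- For $\theta_0=0$ and $p=\infty$, we obtain the Koch–Tataru theorem with the no-slip condition. To our knowledge this is new even in smooth bounded domains. Auscher and Frey [AF] suggested extending that theorem to rough domains.
- Condition (1.1) is optimal in the following sense: if it fails, the solution map has no $C^2$ extension near zero (Proposition A.1).
- The smallness in the uniqueness class of Theorem 1.1 is natural. On the torus, uniqueness fails for large $BMO^{-1}$ data [CP].

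### 1.2 Strategy and plan of the paper

By rescaling, we assume $\nu=1$ and $\operatorname{diam}\Omega=1$. Let $A$ be the Stokes operator, and set
$$S_t=e^{-tA},\qquad K_t=S_t\mathbb P\operatorname{div},\qquad Q_t=e^{\kappa t\Delta_N},\qquad J_t=Q_t\operatorname{div}:=-(\nabla Q_t)^*.$$
The solution operators are
$$\mathsf B(u,w)(t)=-\int_0^tK_{t-s}(u\otimes w)\,ds,\qquad \mathsf L\theta(t)=\int_0^tS_{t-s}\mathbb P(\theta e_3)\,ds,\qquad \mathsf C(u,\theta)(t)=-\int_0^tJ_{t-s}(\theta u)\,ds.$$
The first integral is improper at $s=0$. A *mild solution* satisfies
$$u=Su_0+\mathsf B(u,u)+\mathsf L\theta,\qquad\theta=Q\theta_0+\mathsf C(u,\theta).$$
Since $\mathbb Pe_3=0$ and $J_tu=0$ for $u\in L^2_\sigma$, constants can be added to $\theta$. We therefore assume $\bar\theta_0=0$. As in [BH, Gau], we insert the second equation into the first. For $\mathbf x=(u,\theta)$ this gives
$$\mathbf x=\mathbf x_0+\mathcal B(\mathbf x,\mathbf x),\tag{1.4}$$
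where
$$\mathbf x_0=(Su_0+\mathsf LQ\theta_0,\;Q\theta_0),\qquad \mathcal B\big((u,\theta),(w,\eta)\big)=\big(\mathsf B(u,w)+\mathsf L\mathsf C(u,\eta),\;\mathsf C(u,\eta)\big).$$

The proof in [KT] uses pointwise kernel bounds and the commutation of $\mathbb P$ with derivatives. Neither is available here. We replace them in two steps.

First, we bound $K_t$ on $L^\infty$ by $Ct^{-1/2}$, with a small power of off-diagonal decay. In smooth domains, Abe [Abe] proved a related $L^\infty$ bound that uses some smoothness of the forcing. Our localization and absorption scheme is that of Abe, Giga and Hieber [AGH], as developed in [GS, Sh2]. The idea of estimating the pressure only above the scale $|\lambda|^{-1/2}$ is due to Geng and Shen [GS]. We use boundary layers in place of their boundary integrals, which allows rough forcing, and we include a weight.

Second, we add a Hölder seminorm to the Koch–Tataru norm. Then $\int_0^t|u\otimes w|\,ds$ belongs to $BMO$. The local part of the Carleson estimate reduces to $L^2$ theory, through a splitting modelled on [AF].

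Section 2 contains the linear theory and the estimates for $\mathsf B$, $\mathsf L$ and $\mathsf C$. Section 3 proves the two theorems. Appendix A treats optimality.

### 1.3 Notation and basic facts

We write $\|\cdot\|_m$ for the norm of $L^m(\Omega)$ and $m'$ for the conjugate exponent. Set $\Omega(x,R)=\Omega\cap B(x,R)$ and $d=\operatorname{dist}(\cdot,\partial\Omega)$. Besov spaces and Bessel potential spaces $H^{s,m}$ on $\Omega$ are defined by restriction. A subscript $0$ means support in $\overline\Omega$, and a subscript $\sigma$ denotes the solenoidal subspace.

Fields vanishing on $\partial\Omega$ are extended by zero. Their Hölder seminorms on a ball $B$ and on $\mathbb R^3$ are $[\,\cdot\,]_{\gamma,B}$ and $[\,\cdot\,]_\gamma$. Unless stated otherwise, implicit constants depend only on $\Omega$, $\kappa$ and the exponents.

For $x\in\Omega$ and $R\le4$, we have $|\Omega(x,R)|\gtrsim R^3$ and $|\Omega(x,R)\cap\{d<\ell\}|\lesssim\ell R^2$. For $1<m<\infty$, the local Nečas inequality reads
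$$\nabla\pi=f+\operatorname{div}G\quad\Longrightarrow\quad\inf_c\|\pi-c\|_{L^m(\Omega(x,R))}\lesssim\big\|R|f|+|G|\big\|_{L^m(\Omega(x,C_0R))},\tag{1.5}$$
with $C_0=C_0(\Omega)$. It follows from Bogovskiĭ's theorem [Gal, Ch. III] on an intermediate ball, a graph cylinder, or $\Omega$ itself. For $G=0$ it is Poincaré's inequality.

Applying the trace bound $\int_{\{d<\ell\}}|f|\lesssim\ell\|f\|_{W^{1,1}}$ to $f=|\varphi|^m$ gives
$$\|\varphi\|_{L^m(\{d<\ell\})}\lesssim(\ell/R)^{1/m}\big(\|\varphi\|_m+R\|\nabla\varphi\|_m\big),\qquad0<R\le1.\tag{1.6}$$

## 2 Functional setting: linear theory and weighted estimates

### 2.1 The Neumann Laplacian and the Stokes operator

**The Neumann Laplacian.** We use the following known results. Below, $\mu>0$ is a fixed small constant.

**Proposition 2.1.**

*(i) [Ouh] The semigroup $Q_t$ is bounded and analytic on $L^m$, $1<m<\infty$. If $1\le a\le b\le\infty$ and $f$ has mean zero, then $\|Q_tf\|_b\lesssim t^{-\frac32(\frac1a-\frac1b)}e^{-2\mu t}\|f\|_a$.*

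*(ii) [MeM], [Gau, Prop. 2.3] There is $\varepsilon_\Omega>0$ such that the domain of $(I-\Delta_N)^{\tau/2}$ in $L^m$ is $H^{\tau,m}(\Omega)$ whenever $1<m<\infty$ and $0\le\tau<\min(1+\frac1m,\frac3m+\varepsilon_\Omega)$.*

*(iii) [FMM, Thm. 9.2] Let $0<s<1/2$. If $z\in H^1$ and $\int\nabla z\cdot\nabla\varphi=\langle f,\varphi\rangle$ for all $\varphi\in H^1$, then $\|\nabla z\|_{H^s}\lesssim\|f\|_{(H^{1-s})'}$.*

*(iv) [KP, CK] The Neumann function satisfies $|\mathcal N(y,x)|\lesssim|y-x|^{-1}$. For some $\beta\in(0,1)$,*
$$|\mathcal N(y,z)-\mathcal N(y,x)|\lesssim|z-x|^\beta|y-x|^{-1-\beta}\quad\text{if }\ 2|z-x|\le|y-x|.$$

By duality and real interpolation, (ii) gives the identification of $\mathcal T_r$ stated above (see [Gau, Prop. 2.4]). It also gives, for $f$ of mean zero,
$$\|f\|_{B^{-1}_{3/2,2,0}}\simeq\|Qf\|_{L^2(\mathbb R_+;L^{3/2})}.\tag{2.1}$$

**Lemma 2.2.** *Let $0<s<1/2$, $x\in\Omega$ and $0<\varrho\le4$. Let $h$ vanish outside $\Omega(x,\varrho)$, with $|h|\le\varrho^{-3}$ and $\int h=0$. Put $\psi=\int\mathcal N(\cdot,z)h(z)\,dz$, so that $-\Delta_N\psi=h$. Set $U_\varrho=\Omega(x,\varrho)$, and $U_R=\Omega(x,R)\setminus B(x,R/2)$ for $R=2^j\varrho$, $j\ge1$. Then, for $R=2^j\varrho$ with $j\ge0$,*
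$$\|d^{-s}\nabla\psi\|_{L^2(U_R)}+\|\min(d,R)^{1-s}\nabla^2\psi\|_{L^2(U_R)}\lesssim R^{-1/2-s}(\varrho/R)^\beta.$$

*Proof.* Put $a=R^{-1}(\varrho/R)^\beta$. By Proposition 2.1(iv), $|\psi|+R^2|h|\lesssim a$ within distance $R/8$ of $U_R$. Take a cutoff $\chi$ equal to $1$ on $U_R$, supported within distance $R/16$ of it, with $|\nabla^k\chi|\lesssim R^{-k}$. Caccioppoli's inequality gives $\|\nabla\psi\|_{L^2(\Omega\cap\operatorname{supp}\chi)}\lesssim aR^{1/2}$. Thus $z=\chi\psi$, for which $\partial_nz=\psi\,\partial_n\chi$, satisfies
$$\|\nabla z\|_2\lesssim aR^{1/2},\qquad\|\Delta z\|_2\lesssim aR^{-1/2},\qquad\|\partial_nz\|_{L^2(\partial\Omega)}\lesssim a.$$
The Sobolev, trace and Hölder inequalities give
$$R^{-1/2}\|\varphi\|_{L^2(\Omega(x,2R))}+\|\varphi\|_{L^2(\partial\Omega\cap B(x,2R))}\lesssim R^{1/2-s}\|\varphi\|_{H^{1-s}}.$$
Hence the fractional Hardy inequality and Proposition 2.1(iii) yield $\|d^{-s}\nabla z\|_2\lesssim\|\nabla z\|_{H^s}\lesssim aR^{1/2-s}$. Finally, sum the interior $H^2$ estimates over balls of radius $\min(d,R)/4$:
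$$\|\min(d,R)^{1-s}\nabla^2z\|_2\lesssim\|\min(d,R)^{-s}\nabla z\|_2+R^{1-s}\|\Delta z\|_2\lesssim aR^{1/2-s}.\qquad\blacksquare$$

**The Stokes operator.**

**Proposition 2.3** ([FMM, Sh1, KW, Tol]). *There is $q\in(3,4)$ such that the following holds for $q'\le m\le q$. The projection $\mathbb P$ is bounded on $L^m$. On $L^m_\sigma$, the operator $A$ is invertible, is sectorial of angle $0$ and has maximal regularity, and $D(A^{1/2})=W^{1,m}_{0,\sigma}$.*

We fix such a $q$ with $3/q+\varepsilon_\Omega>1$. We also fix
$$\gamma=1-3/q,\qquad0<\alpha<\min(\beta/2,\gamma/3).$$
By duality, $A^{-1/2}\mathbb P\operatorname{div}$ is bounded on $L^m$ for $q'\le m\le q$. Let $|\arg\lambda|\le3\pi/4$ and $\delta=|\lambda|^{-1/2}$. Then the solution $(v,\pi)\in W^{1,m}_{0,\sigma}\times L^m$ of
$$\lambda v-\Delta v+\nabla\pi=f+\operatorname{div}F\tag{2.2}$$
satisfies
$$\delta^{-1}\|v\|_m+\|\nabla v\|_m\lesssim\delta\|f\|_m+\|F\|_m.\tag{2.3}$$
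Propositions 2.1 and 2.3, duality and the Gagliardo–Nirenberg inequality also give, for $q'\le a\le q$ and $a\le b\le\infty$,
$$\|S_t\mathbb P\|_{L^a\to L^b}+t^{1/2}\|K_t\|_{L^a\to L^b}+t^{1/2}\|J_t\|_{L^a\to L^b}\lesssim t^{-\frac32(\frac1a-\frac1b)}e^{-2\mu t}.\tag{2.4}$$
The same bound holds for $t^{1/2}\nabla S_t\mathbb P$ when $b\le q$. Finally, the spectral theorem gives
$$\int_0^\infty\|K_tF\|_2^2\,dt\le\tfrac12\|F\|_2^2,\qquad\|\partial_tK_t\|_{L^2\to L^2}\lesssim t^{-3/2}.\tag{2.5}$$

### 2.2 The weighted resolvent and semigroup estimates

For $0<\delta\le1$ and $x,y\in\Omega$, define
$$\mathcal A_\delta f(y)=\Big(\delta^{-3}\int_{\Omega(y,\delta)}|f|^q\Big)^{1/q},\qquad\mathcal M_\delta f(x)=\sup_{y\in\Omega}\Big(1+\frac{|x-y|}\delta\Big)^{-\alpha}\mathcal A_\delta f(y).$$
The triangle inequality gives
$$\mathcal M_\delta f(y)\le(1+|x-y|/\delta)^\alpha\mathcal M_\delta f(x).\tag{2.6}$$
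Let $1\le m\le q$ and $\delta\le\ell\le R$. By Fubini's theorem and Hölder's inequality,
$$\frac{\|f\|_{L^m(\Omega(x,R))}}{R^{3/m}}+\frac{\|f\|_{L^m(\Omega(x,R)\cap\{d<2\ell\})}}{(\ell R^2)^{1/m}}\lesssim\sup_{\Omega(x,2R)}\mathcal A_\delta f\lesssim\Big(\frac R\delta\Big)^\alpha\mathcal M_\delta f(x).\tag{2.7}$$

We split pressures at scale $\delta$. Take $0\le\phi\in C_c^\infty(B(0,1))$ with $\phi=1$ on $B(0,1/2)$, and put
$$\pi^\sharp(y)=\frac{\int_\Omega\phi((y-z)/\delta)\pi(z)\,dz}{\int_\Omega\phi((y-z)/\delta)\,dz},\qquad\pi^\flat=\pi-\pi^\sharp.$$
For every constant $c$, we have $|\pi^\sharp(y)-c|+\delta|\nabla\pi^\sharp(y)|\lesssim\delta^{-3}\int_{\Omega(y,\delta)}|\pi-c|$. So if $\nabla\pi=f+\operatorname{div}G$, then (1.5) gives
$$\big\||\pi^\flat|+\delta|\nabla\pi^\sharp|\big\|_{L^m(\Omega(y,\delta))}\lesssim\big\|\delta|f|+|G|\big\|_{L^m(\Omega(y,2C_0\delta))}.\tag{2.8}$$
By covering, (2.8) also holds with both norms taken over $\Omega$.

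We will use the cutoff $\zeta=\min(1,(d/\delta-1)_+)$. It vanishes where $d\le\delta$, equals $1$ where $d\ge2\delta$, and satisfies $|\nabla\zeta|\le1/\delta$.

In the next two statements, $\delta=|\lambda|^{-1/2}\le1$, the pair $(v,\pi)$ solves (2.2) with $f=0$ and $F\in L^q$, and
$$g=\delta^{-1}|v|+|\nabla v|+|F|.$$
Let $\pi_{x,\varrho}$ be the mean of $\pi$ over $\Omega(x,\varrho)$.

**Lemma 2.4.** *For all $x,y\in\Omega$,*
$$\mathcal A_\delta(\pi-\pi_{x,\delta})(y)\lesssim(1+|x-y|/\delta)^{3\alpha}\mathcal M_\delta g(x).$$

*Proof.* Write $M=\mathcal M_\delta g(x)$.

**Step 1:** We show that, for $h$ as in Lemma 2.2 with $\varrho\ge\delta$,
$$\Big|\int\pi h\Big|\lesssim(\varrho/\delta)^{2\alpha}M.\tag{2.9}$$
Put $\tilde g=g+|\pi^\flat|+\delta|\nabla\pi^\sharp|$. By (2.8), $\mathcal M_\delta\tilde g(x)\lesssim M$. Thus (2.7) gives $|\int\pi^\flat h|\lesssim(\varrho/\delta)^\alpha M$.

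For $\pi^\sharp$, write the equation as $\lambda v+\nabla\pi^\sharp=\operatorname{div}(\nabla v+F-\pi^\flat I)$, and test it with $\zeta\nabla\psi\in H^1_0$. Since $\int v\cdot\nabla\psi=0$,
$$\begin{aligned}\int\pi^\sharp h&=\int(\lambda v+\nabla\pi^\sharp)\cdot\nabla\psi\\&=\int(1-\zeta)(\lambda v+\nabla\pi^\sharp)\cdot\nabla\psi-\int(\nabla v+F-\pi^\flat I):\nabla(\zeta\nabla\psi).\end{aligned}$$
Therefore
$$\Big|\int\pi^\sharp h\Big|\lesssim\frac1\delta\int_{\{d<2\delta\}}\tilde g\,|\nabla\psi|+\int_{\{d>\delta\}}\tilde g\,|\nabla^2\psi|.$$
Take $s=1/2-\alpha$. Apply (2.7) with $m=2$ on the layers $d\simeq2^k\delta$ and on $\{d\ge R\}$. Since $2s<1$, the resulting series in $k$ converges, and
$$\|\delta^{-1}d^s\tilde g\|_{L^2(U_R\cap\{d<2\delta\})}+\|\min(d,R)^{s-1}\tilde g\|_{L^2(U_R\cap\{d>\delta\})}\lesssim\delta^{s-1/2}R\,(R/\delta)^\alpha M.$$
By Cauchy–Schwarz and Lemma 2.2, the set $U_R$ contributes at most $C(R/\delta)^{2\alpha}(\varrho/R)^\beta M$. As $2\alpha<\beta$, summing over $R=2^j\varrho$ proves (2.9).

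**Step 2:** Let $k\ge0$ be minimal with $2^k\delta\ge|x-y|$. Consider the chain of means
$$\pi_{x,\delta},\ \pi_{x,2\delta},\ \dots,\ \pi_{x,2^{k+1}\delta},\ \pi_{y,2^k\delta},\ \dots,\ \pi_{y,\delta}.$$
Each consecutive difference is a bounded multiple of an integral as in (2.9), centred at $x$ or at $y$. With (2.6), we obtain
$$|\pi_{x,\delta}-\pi_{y,\delta}|\lesssim2^{2k\alpha}\big(M+\mathcal M_\delta g(y)\big)\lesssim2^{3k\alpha}M.$$
Also, (1.5) gives $\mathcal A_\delta(\pi-\pi_{y,\delta})(y)\lesssim\mathcal M_\delta g(y)\lesssim2^{k\alpha}M$. Adding these bounds proves the lemma. $\blacksquare$

**Theorem 2.5.** *For all $x\in\Omega$, we have $\mathcal M_\delta g(x)\lesssim\mathcal M_\delta F(x)$.*

*Proof.* Let $N\ge2$ be a constant to be chosen. If $N\delta>1$, then $\mathcal M_\delta$ is comparable to the $L^q$ norm, with constants depending on $N$, and (2.3) suffices.

Assume therefore that $R:=N\delta\le1$. The constants below do not depend on $N$. Fix $x$, put $M=\mathcal M_\delta g(x)$, and normalize $\pi_{x,\delta}=0$. Set
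$$\Sigma=\nabla v+F-\pi I,\qquad e=|\Sigma|+\delta^{-1}|v|,$$
so that $\lambda v=\operatorname{div}\Sigma$. Lemma 2.4 and (2.7) give
$$\|e\|_{L^q(\Omega(x,R))}+N^{1/q}\|e\|_{L^q(\Omega(x,R)\cap\{d<2\delta\})}\lesssim R^{3/q}N^{3\alpha}M.\tag{2.10}$$

**Step 1:** We localize by duality. Let $f$ and $G$ be bounded and vanish outside $\Omega(x,\delta)$, with $\delta\|f\|_{q'}+\|G\|_{q'}\le1$. Let $(w,\rho)$ solve (2.2) with right-hand side $f-\operatorname{div}G$. By (2.3), (2.8) and (1.5), after adding a constant to $\rho$,
$$\delta^{-1}\|w\|_{q'}+\|\nabla w\|_{q'}+\|\rho^\flat\|_{q'}+\delta\|\nabla\rho^\sharp\|_{q'}+\frac\delta R\|\rho^\sharp\|_{L^{q'}(\Omega(x,R))}\lesssim1.\tag{2.11}$$
Take $\chi\in C_c^\infty(B(x,R))$ equal to $1$ on $B(x,R/2)$, with $|\nabla^k\chi|\lesssim R^{-k}$. Test the equation for $w$ with $\chi v$, test the equation for $v$ with $\chi w$, and subtract. The pairings are bilinear, so the terms containing $\lambda$ cancel. With $\varphi=\rho^\sharp\nabla\chi$, we get
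$$\begin{aligned}\int(f\cdot v+G:\nabla v)={}&-\int\chi F:\nabla w\\&+\int\big[\nabla w:(v\otimes\nabla\chi)-\Sigma:(w\otimes\nabla\chi)-\rho^\flat v\cdot\nabla\chi\big]-\int v\cdot\varphi.\end{aligned}$$
The first integral on the right is $O(R^{3/q}N^\alpha\mathcal M_\delta F(x))$. By (2.10) and (2.11), the second is $O(R^{3/q}N^{3\alpha-1}M)$.

**Step 2:** We bound the third integral. By (2.11), $\|\varphi\|_{q'}+R\|\nabla\varphi\|_{q'}\lesssim1/\delta$. Hence (1.6) gives $\|\varphi\|_{L^{q'}(\{d<2\delta\})}\lesssim N^{-1/q'}/\delta$. Using $\lambda v=\operatorname{div}\Sigma$ again,
$$\begin{aligned}\Big|\int v\cdot\varphi\Big|&=\Big|\int(1-\zeta)v\cdot\varphi-\frac1\lambda\int\Sigma:\nabla(\zeta\varphi)\Big|\\&\lesssim\delta\int_{\{d<2\delta\}}e|\varphi|+\delta^2\int e|\nabla\varphi|\lesssim R^{3/q}N^{3\alpha-1}M.\end{aligned}$$
The last step uses (2.10) and $1/q+1/q'=1$.

**Step 3:** Taking the supremum over $f$ and $G$ yields, for every $x\in\Omega$,
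$$\mathcal A_\delta g(x)\le CN^{3/q+\alpha}\mathcal M_\delta F(x)+CN^{3\alpha-\gamma}\mathcal M_\delta g(x).$$
Multiply by $(1+|x-x_0|/\delta)^{-\alpha}$ and take the supremum in $x$. By (2.6),
$$\mathcal M_\delta g(x_0)\le CN^{3/q+\alpha}\mathcal M_\delta F(x_0)+CN^{3\alpha-\gamma}\mathcal M_\delta g(x_0).$$
The left side is finite because $g\in L^q$. Since $3\alpha<\gamma$, we can fix $N$ so large that the last term is absorbed. $\blacksquare$

From now on, write $\|z\|_{(t)}=\|z\|_\infty+t^{\gamma/2}[z]_\gamma$.

**Corollary 2.6.** *Let $0<t\le1$. Suppose either that $z=K_tF$ and $G=|F|$ with $F\in L^q$, or that*
$$z=\int_0^{t/2}K_{t-s}F(s)\,ds,\qquad G=\int_0^{t/2}|F(s)|\,ds,\qquad F\in L^1(0,t/2;L^q).$$
*Then*
$$|z(x)|+t^{\gamma/2}[z]_{\gamma,B(x,\sqrt t)}\lesssim t^{-1/2}\mathcal M_{\sqrt t}G(x),\qquad x\in\Omega.\tag{2.12}$$
*Moreover, for all $t>0$ and $2\le m\le\infty$,*
$$\|K_tF\|_{(t)}\lesssim t^{-1/2}e^{-2\mu t}\|F\|_\infty,\qquad\|K_tF\|_m\lesssim t^{-1/2}e^{-2\mu t}\|F\|_m.\tag{2.13}$$

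*Proof.* Let $\Gamma$ be the boundary of $\{|\lambda|>1/t,\ |\arg\lambda|<3\pi/4\}$. By Cauchy's formula,
$$z=\frac1{2\pi i}\int_\Gamma v_\lambda\,d\lambda,\qquad v_\lambda=(\lambda+A)^{-1}\mathbb P\operatorname{div}F_\lambda,$$
where $F_\lambda$ is $e^{\lambda t}F$ or $\int_0^{t/2}e^{\lambda(t-s)}F(s)\,ds$. In both cases $|F_\lambda|\lesssim e^{-t|\lambda|/4}G$.

On $\Gamma$ we have $\delta\le\sqrt t$, so $\mathcal M_\delta G\le(\sqrt t/\delta)^{3/q}\mathcal M_{\sqrt t}G$. By (2.7) and Theorem 2.5,
$$\mathcal A_{\sqrt t}\big(|v_\lambda|+\sqrt t\,|\nabla v_\lambda|\big)(x)\lesssim\sqrt t\,(t|\lambda|)^{\frac\alpha2+\frac3{2q}}e^{-t|\lambda|/4}\mathcal M_{\sqrt t}G(x).$$
Integrating over $\Gamma$ and applying Morrey's inequality on $B(x,\sqrt t)$ proves (2.12).

The first bound in (2.13) follows for $t\le1$. For $t>1$, use $K_t=S_{t-1/2}K_{1/2}$ and (2.4). The second bound follows by interpolation with $m=2$. $\blacksquare$

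### 2.3 Linear and bilinear estimates for the solution operators

Since $\mathcal T_r$ increases with $r$, we may increase $r$ and assume
$$\frac23<\frac1p+\frac1r\le\frac1{q'}.\tag{2.14}$$
In particular, $q'\le r<3$.

**Notation 2.7.** For $0<T\le\infty$, let $X_T$ consist of the measurable $u:(0,T)\to L^2_\sigma$ with finite norm
$$\begin{aligned}\|u\|_{X_T}={}&\sup_{0<t<T}e^{\mu t}\Big(t^{\frac12}\|u(t)\|_{(t)}+t^{\frac12-\frac3{2p}}\|u(t)\|_p\Big)\\&+\sup_{x\in\Omega,\ R\le1}\Big(R^{-3}\int_0^{\min(T,R^2)}\!\!\int_{\Omega(x,R)}|u|^2\Big)^{1/2}.\end{aligned}$$
We call the last term the Carleson norm. Let $Y_T$ consist of the mean-free temperatures with finite norm
$$\|\theta\|_{Y_T}=\sup_{0<t<T}e^{\mu t}\Big(t^{\frac32(1-\frac1r)}\|\theta(t)\|_r+t^{\frac32}\|\theta(t)\|_\infty\Big).$$
Set $E_T=X_T\times Y_T$.

**Proposition 2.8.** *We have $\|Su_0\|_{X_\infty}\lesssim\|u_0\|_{\mathcal V_p}$ and, for mean-free $\theta_0$, $\|Q\theta_0\|_{Y_\infty}\lesssim\|\theta_0\|_{\mathcal T_r}$. If these data are bounded functions, then $\|(Su_0,Q\theta_0)\|_{E_T}\to0$ as $T\to0$.*

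*Proof.* The claims about $\theta_0$ follow from Proposition 2.1(i). The claim about bounded $u_0$ follows from (2.4) with $a=q$ and from $[z]_\gamma\lesssim\|\nabla z\|_q$.

Now let $u_0=\mathbb P\operatorname{div}F$, with $F$ of norm one in $B^{3/p}_{p,\infty}\subset BMO$, or in $BMO$ if $p=\infty$. Then $S_tu_0=K_t(F-c)$ for every constant matrix $c$. By (2.4), it suffices to consider $t\le1$.

**Step 1:** Let $c$ be the mean of $F$ on $B(x,\sqrt t)$. The John–Nirenberg inequality gives
$$\mathcal A_{\sqrt t}(F-c)(y)\lesssim\log(2+|x-y|/\sqrt t).\tag{2.15}$$
Hence $\mathcal M_{\sqrt t}(F-c)(x)\lesssim1$, and (2.12) yields $\|S_tu_0\|_{(t)}\lesssim t^{-1/2}$.

**Step 2:** For the Carleson norm, let $c$ be the mean of $F$ on $B(x_0,R)$. Split $F-c=F_1+F_2$, where $F_1=(F-c)\mathbf 1_{B(x_0,2R)}$. By (2.5), $\int_0^\infty\|K_tF_1\|_2^2\,dt\lesssim R^3$.

Let $x\in\Omega(x_0,R)$ and $t\le R^2$. Then $\mathcal A_{\sqrt t}F_2(y)$ vanishes unless $|x-y|+\sqrt t\ge R$, and in that case it obeys the bound (2.15). So (2.12) gives $|K_tF_2(x)|\lesssim t^{-1/2}(\sqrt t/R)^{\alpha/2}$. Thus $\int_0^{R^2}|K_tF_2(x)|^2\,dt\lesssim1$.

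**Step 3:** Let $p<\infty$. Take a Littlewood–Paley decomposition $F=\sum_{j\ge0}\tilde\Delta_j\Delta_jF$, with $\|\Delta_jF\|_{L^p(\mathbb R^3)}\lesssim2^{-3j/p}$.

By (2.13), $K_t\tilde\Delta_j$ has norm $O(t^{-1/2})$ on $L^m$ for $2\le m\le\infty$. Written as $S_t\mathbb P(\operatorname{div}\tilde\Delta_j\,\cdot\,)$, it has norm $O(2^j)$ for $2\le m\le q$. Interpolating, with $\vartheta=\min(1,q/p)>3/p$, we obtain
$$\|K_tF\|_p\lesssim t^{-1/2}\sum_{j\ge0}2^{-3j/p}\min(1,2^j\sqrt t)^\vartheta\lesssim t^{-\frac12+\frac3{2p}}.\qquad\blacksquare$$

**Proposition 2.9.** *Uniformly in $T\in(0,\infty]$, we have $\|\mathsf B(u,w)\|_{X_T}\lesssim\|u\|_{X_T}\|w\|_{X_T}$.*

*Proof.* Let $u$ and $w$ have norm one, and extend $F=u\otimes w$ by zero. Then
$$\|F(s)\|_{(s)}\lesssim s^{-1}e^{-2\mu s},\qquad\int_0^{R^2}\!\!\int_B|F|\lesssim|B|\tag{2.16}$$
for $R\le1$ and every ball $B$ of radius at least $R$.

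**Step 1:** We show that $G_t=\int_0^t|F(s)|\,ds$ satisfies
$$\sup_\Omega\mathcal A_{\sqrt t}G_t\lesssim1,\qquad t\le1.\tag{2.17}$$
By (2.16), $G_t$ has bounded mean on balls of radius at least $\sqrt t$. On a ball of radius $\varrho<\sqrt t$, the function $G_{\varrho^2}$ has bounded mean, while $G_t-G_{\varrho^2}$ oscillates by at most
$$C\int_{\varrho^2}^t\varrho^\gamma s^{-1-\gamma/2}\,ds\lesssim1.$$
Thus $\|G_t\|_{BMO}\lesssim1$, and the John–Nirenberg inequality gives (2.17).

In particular $G_1\in L^q$, so $\|G_\tau\|_q\to0$ as $\tau\to0$. By (2.12), the improper integral $z(t)=\int_0^tK_{t-s}F(s)\,ds$ converges in $\|\cdot\|_{(t)}$. The rest of the proof uses only bounds that also hold for $F\mathbf 1_{\{s>\tau\}}$. We may therefore assume that $F$ vanishes near $s=0$, and pass to the limit by Fatou's lemma.

**Step 2:** We bound the time-weighted norms. For $t\le1$, use (2.12) and (2.17) on $(0,t/2)$, and (2.13) on $(t/2,t)$:
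$$\|z(t)\|_{(t)}\lesssim t^{-1/2}+\int_{t/2}^tt^{\gamma/2}(t-s)^{-\frac{1+\gamma}2}\frac{ds}s\lesssim t^{-1/2}.$$
For $t>1$, write $z(t)=S_{t-1/2}z(1/2)+\int_{1/2}^tK_{t-s}F\,ds$. This gives $\|z(t)\|_\infty+[z(t)]_\gamma\lesssim te^{-2\mu t}$, which suffices. If $p<\infty$, then (2.13) also gives
$$\|z(t)\|_p\lesssim e^{-2\mu t}\int_0^t(t-s)^{-\frac12}s^{-1+\frac3{2p}}\,ds\lesssim e^{-2\mu t}t^{-\frac12+\frac3{2p}}.$$

**Step 3:** We bound the distant part of the Carleson norm. Fix $x_0\in\Omega$ and $R\le1$. Take a cutoff $0\le\chi\le1$ supported in $B(x_0,3R)$ and equal to $1$ on $B(x_0,2R)$, with $|\nabla\chi|\lesssim1/R$. For $t<R^2$, split $z=z_1+z_2$ according to
$$F_1=\chi F\mathbf 1_{\{s<R^2\}},\qquad F_2=(1-\chi)F.$$
If $f$ vanishes on $B(x,R)$, then $\mathcal M_\delta f(x)\le(\delta/R)^\alpha\sup_\Omega\mathcal A_\delta f$. Let $x\in\Omega(x_0,R)$, and apply (2.12) on both time intervals of Step 2. We get $|z_2(t,x)|\lesssim t^{-1/2}(\sqrt t/R)^\alpha$. Hence $\int_0^{R^2}|z_2(t,x)|^2\,dt\lesssim1$.

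**Step 4:** We bound the local part. Put $a(s)=\|F_1(s)\|_1^{1/2}$, so that $\|a\|_{L^2(\mathbb R_+)}^2\lesssim R^3$. Since $\|F_1(s)\|_{(s)}\lesssim1/s$, the inequality $\|f\|_2^2\le\|f\|_1\|f\|_\infty$ gives
$$\|F_1(s)\|_2\lesssim s^{-1/2}a(s),\qquad\|F_1(s,\cdot+h)-F_1(s)\|_{L^2(\mathbb R^3)}\lesssim s^{-1/2}(|h|/\sqrt s)^{\gamma/2}a(s).$$
Let $\tilde F$ be a mollification of $F_1(s)$ at scale $\sqrt t$. Then $K_tF_1(s)=K_t(F_1(s)-\tilde F)+S_t\mathbb P(\operatorname{div}\tilde F)$. The translation bound controls both terms:
$$\|K_tF_1(s)\|_2\lesssim(ts)^{-1/2}(t/s)^{\gamma/4}a(s).\tag{2.18}$$
Now write
$$z_1(t)=K_t\int_0^\infty F_1(s)\,ds+\int_0^t(K_{t-s}-K_t)F_1(s)\,ds-\int_t^\infty K_tF_1(s)\,ds.$$
By (2.5) and (2.17), the squared $L^2(\mathbb R_+\times\Omega)$ norm of the first term is at most $\|\chi G_{R^2}\|_2^2\lesssim R^3$.

By (2.5) and (2.18), the other two terms have $L^2(\Omega)$ norm at most $C\int_0^\infty k(t,s)a(s)\,ds$, where
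$$k(t,s)=\begin{cases}s^{-1/2}\big((t-s)^{-1/2}-t^{-1/2}\big),&s<t,\\(ts)^{-1/2}(t/s)^{\gamma/4},&s>t.\end{cases}$$
This kernel is homogeneous of degree $-1$, and $\int_0^\infty k(1,s)s^{-1/2}\,ds<\infty$. By Minkowski's inequality it defines a bounded operator on $L^2(\mathbb R_+)$. Therefore $\int_0^{R^2}\|z_1\|_2^2\,dt\lesssim R^3$. $\blacksquare$

**Proposition 2.10.** *Uniformly in $T\in(0,\infty]$,*
$$\|\mathsf L\theta\|_{X_T}\lesssim\|\theta\|_{Y_T},\qquad\|\mathsf C(u,\theta)\|_{Y_T}\lesssim\|u\|_{X_T}\|\theta\|_{Y_T}.$$

*Proof.* Let $u$ and $\theta$ have norm one. Then $\|\theta(s)\|_a\le s^{-\frac32+\frac3{2a}}e^{-\mu s}$ for $r\le a\le\infty$.

**Step 1:** For $\mathsf L$, apply (2.4) with $a=r$ on $(0,t/2)$ and with $a=3$ on $(t/2,t)$. The singularity at $s=0$ is integrable because $r<3$. The singularity at $s=t$ has order at most $1-\frac3{2q}$. We obtain
$$\|\mathsf L\theta(t)\|_b\lesssim t^{-\frac12+\frac3{2b}}e^{-\mu t}\quad(3\le b\le\infty),\qquad[\mathsf L\theta(t)]_\gamma\lesssim\|\nabla\mathsf L\theta(t)\|_q\lesssim t^{-\frac{1+\gamma}2}e^{-\mu t}.$$
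The case $b=3$ controls the Carleson norm, by Hölder's inequality.

**Step 2:** For $\mathsf C$, let $b\in\{r,\infty\}$. Take $1/a=1/p+1/r$ on $(0,t/2)$ and $a=\min(b,q)$ on $(t/2,t)$. In both cases $q'\le a\le\min(b,q)$, and (2.4) gives
$$\|J_{t-s}(\theta u)(s)\|_b\lesssim(t-s)^{-\frac12-\frac32(\frac1a-\frac1b)}s^{-2+\frac3{2a}}e^{-2\mu t}.$$
This is integrable at $s=0$ by (1.1), and at $s=t$ because $q>3$. Its integral is $O(t^{-\frac32(1-\frac1b)}e^{-2\mu t})$. Finally, $J_t$ takes values in mean-free functions. $\blacksquare$

## 3 Well-posedness and long-time behavior

**Definition 3.1.** A pair $(u,\theta)$ in one of the classes above is a *weak solution* if $u(t)$ is divergence-free with zero trace for almost every $t$, and
$$\begin{aligned}-\int_0^T\!\!\int_\Omega\big[u\cdot(\partial_t\varphi+\Delta\varphi)+(u\otimes u):\nabla\varphi+\theta\varphi_3\big]&=\langle u_0,\varphi(0)\rangle,\\-\int_0^T\!\!\int_\Omega\theta\,(\partial_t\eta+\kappa\Delta\eta+u\cdot\nabla\eta)&=\langle\theta_0,\eta(0)\rangle\end{aligned}$$
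for all $\varphi\in C_c^\infty([0,T);C^\infty_{c,\sigma}(\Omega))$ and $\eta\in C_c^\infty([0,T);D(\Delta_N^\infty))$. In the class (1.3), integrals against $\theta$ are duality pairings, and this is [Gau, Def. 3.1].

### 3.1 Existence and regularity

*Proof of existence in Theorem 1.1.* By Propositions 2.9 and 2.10, $\mathcal B$ has norm at most some $C_*$ on $E_T$, independently of $T$. Suppose $\|\mathbf x_0\|_{E_T}<1/(8C_*)$. Then the right side of (1.4) is a contraction on the ball of radius $2\|\mathbf x_0\|_{E_T}$, so the Picard iterates converge to a solution in that ball. It is analytic in $\mathbf x_0$ by the implicit function theorem.

In case (i), Propositions 2.8 and 2.10 give $\|\mathbf x_0\|_{E_\infty}\lesssim D$. In case (ii), split the data into a bounded part and a part of norm $O(\varepsilon)$, both with mean-free temperature. The same propositions give $\limsup_{T\to0}\|\mathbf x_0\|_{E_T}\lesssim\varepsilon$. So a small $\varepsilon$ suffices in both cases.

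On finite time intervals, $u\otimes u\in L^1(L^1)$, $\theta\in L^1(L^r)$ and $\theta u\in L^1(L^{q'})$. The Duhamel integrals truncated near $s=0$ satisfy the corresponding linear weak formulations. They converge pointwise in time and are bounded in $X_T$ or $Y_T$. Since $\nabla\eta\in L^\infty(L^q)$, dominated convergence gives Definition 3.1. $\blacksquare$

For Theorem 1.2 we use the following interpolation embeddings, valid for $0<\tau<1$:
$$L^\infty(B^0_{3,2})\cap L^2(B^1_{3,\infty})\subset L^{2/\tau}(H^{\tau,3})\subset L^{2/\tau}(L^{3/(1-\tau)}).\tag{3.1}$$

*Proof of existence and regularity in Theorem 1.2.* The data lie in $L^3\times B^{-1}_{3/2,2,0}$. This space embeds in $\mathcal V_p\times\mathcal T_{3/2}$, and bounded functions are dense in it. So case (ii) applies.

**Step 1:** The operator $A^{1/2}$ maps $(L^3_\sigma,D(A))_{1/2,2}$ isomorphically onto the solenoidal subspace of $B^0_{3,2}$ [Gau, Prop. 2.10]. Let $z=Su_0+\int_0^tK_{t-s}F\,ds$. Maximal regularity in $L^3_\sigma$, applied to $A^{-1/2}z$, gives
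$$\|z\|_{C_b([0,\infty);B^0_{3,2})}+\|z\|_{L^2(W_0^{1,3})}\lesssim\|u_0\|_{B^0_{3,2}}+\|F\|_{L^2(L^3)}.\tag{3.2}$$
This covers the buoyancy. Indeed, $\theta e_3=\operatorname{div}F$ for $F=e_3\otimes\nabla\Delta_{\mathbb R^3}^{-1}(\mathbf 1_\Omega\theta)$, and $\|F\|_3\lesssim\|\theta\|_{3/2}$.

Choose $b<\infty$ with $1/b+2/3\le1/q'$, and let $2/a+3/b=1$. By (2.4),
$$\|J_{t-s}(\theta u)\|_{3/2}\lesssim(t-s)^{-1+1/a}\|u\|_b\|\theta\|_{3/2}.$$
Since $a>2$, the Hardy–Littlewood–Sobolev inequality in time gives
$$\|\mathsf C(u,\theta)\|_{L^2(L^{3/2})}\lesssim\|u\|_{L^a(L^b)}\|\theta\|_{L^2(L^{3/2})}.\tag{3.3}$$

**Step 2:** On $(0,\tau)$, set $Z_\tau=\big(L^4(L^6)\cap L^a(L^b)\big)\times L^2(L^{3/2})$. The temperature space is that of [BM]. By (3.1)–(3.3), $\mathcal B$ is bounded on $Z_\tau$ uniformly in $\tau$. With (2.1), we also get $\mathbf x_0\in Z_\infty$, so $\|\mathbf x_0\|_{Z_\tau}\to0$ as $\tau\to0$.

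The Picard iterates therefore converge in $Z_\tau$ for small $\tau$, and the solution of Theorem 1.1 belongs to $Z_\tau$. For $t\ge\tau$ it is $O(e^{-\mu t})$ in $L^\infty$, so it belongs to $Z_T$. Now (3.2) gives the stated regularity of $u$.

**Step 3:** Put $\Theta^t=Q\theta_0+\mathsf C(u,\mathbf 1_{(0,t)}\theta)$. By (3.3), the map $t\mapsto\Theta^t$ is bounded and continuous into $L^2(\mathbb R_+;L^{3/2})$. Also $Q_s\theta(t)=\Theta^t(t+s)$. Continuity of translations and (2.1) show that $\theta\in C_b([0,T);B^{-1}_{3/2,2,0})$. $\blacksquare$

### 3.2 Uniqueness

*Proof of uniqueness in Theorem 1.1.* Take $\varepsilon_1=1/(2C_*)$. By (1.4), two solutions of $E_\tau$-norm less than $\varepsilon_1$ agree on $(0,\tau)$. After time $\tau$ both are bounded. By (2.4), the $L^2$ norm $y(t)$ of their difference satisfies
$$y(t)\le C\int_\tau^t\big(1+(t-s)^{-1/2}\big)y(s)\,ds.$$
The singular Grönwall lemma gives $y=0$. $\blacksquare$

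*Proof of uniqueness in Theorem 1.2.* Here constants may depend on $T<\infty$. Fix $0<\sigma<\min(1/6,\varepsilon_\Omega/3)$ and put $\omega=1-2\sigma$. By interpolation, a pair in the class (1.3) satisfies
$$u\in L^{2/\omega}(H^{\omega,3})\cap L^{2/\sigma}(H^{\sigma,3}),\qquad\theta\in L^{2/(1-\sigma)}(H^{-\sigma,3/2}),\tag{3.4}$$
where $H^{-\sigma,3/2}=(H^{\sigma,3})'$.

**Step 1:** We prove that, for $0<t<T$,
$$\begin{aligned}\|J_t(\theta u)\|_{H^{-\sigma,3/2}}&\lesssim t^{-1+\omega/2}\|u\|_{H^{\omega,3}}\|\theta\|_{H^{-\sigma,3/2}},\\\|K_t(u\otimes w)\|_{H^{\omega,3}}+\|K_t(w\otimes u)\|_{H^{\omega,3}}&\lesssim t^{-1+\sigma/2}\|u\|_{H^{\sigma,3}}\|w\|_{H^{\omega,3}},\\\|S_t\mathbb P(\theta e_3)\|_{H^{\omega,3}}&\lesssim t^{-1+\sigma/2}\|\theta\|_{H^{-\sigma,3/2}}.\end{aligned}\tag{3.5}$$
After extension to $\mathbb R^3$, the Kato–Ponce inequality [GO] and Sobolev embedding give
$$\|fh\|_{H^{\sigma,3}}\lesssim\|f\|_{\frac3{1-\omega}}\|h\|_{H^{\sigma,3/\omega}}+\|f\|_{H^{\sigma,\frac3{1-\omega+\sigma}}}\|h\|_{\frac3{\omega-\sigma}}\lesssim\|f\|_{H^{\omega,3}}\|h\|_{H^{\sigma,3/\omega}}.$$
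Our choice of $\sigma$ ensures $1+\sigma<\min(1+\omega/3,\omega+\varepsilon_\Omega)$. So Proposition 2.1(i) and (ii) give
$$\|\nabla Q_t\eta\|_{H^{\sigma,3/\omega}}\lesssim t^{-\frac12-\frac{1-\omega}2}\|\eta\|_{H^{\sigma,3}}.$$
Since $\langle J_t(\theta u),\eta\rangle=-\langle\theta,u\cdot\nabla Q_t\eta\rangle$, the first line of (3.5) follows.

Next, interpolating (2.4) with its gradient version gives
$$\|S_t\mathbb P\|_{L^k\to H^{\tau,3}}\lesssim t^{-\frac\tau2-\frac32(\frac1k-\frac13)},\qquad2\le k\le3,\quad0\le\tau\le1.$$
For the second line, write $K_t=S_{t/2}K_{t/2}$ and take $k=3/(1+\sigma)$. For this $k$, we have $\|u\otimes w\|_k\lesssim\|u\|_{H^{\sigma,3}}\|w\|_{H^{\omega,3}}$. For the third line, compose the case $(k,\tau)=(2,\omega)$ with the dual of the case $(2,\sigma)$.

**Step 2:** We show that weak solutions are mild. By [MM], in $L^2_\sigma$ we have $D(A^{\tau/2})=H^\tau_{0,\sigma}$ for $1/2<\tau<3/2$, and $C^\infty_{c,\sigma}$ is dense in this space. For test fields,
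$$-\int u\cdot\Delta\varphi=\langle A^{\omega/2}u,A^{1-\omega/2}\varphi\rangle.$$
The other terms of the velocity equation are continuous in $\varphi\in H^1$, since $u\otimes u\in L^2(L^3)$ and $H^1\subset H^{\sigma,3}$. So, by density, we may test that equation with Stokes eigenfunctions. Neumann eigenfunctions are already admissible in the temperature equation.

Solving the resulting scalar differential equations gives both Duhamel formulas, tested against every eigenfunction. By (3.4) and (3.5), the Duhamel integrals converge for almost every $t$ in $H^{\omega,3}$ and $H^{-\sigma,3/2}$ respectively. The eigenfunctions span dense subspaces of $L^2_\sigma$ and $H^{\sigma,3}$, so the formulas hold.

**Step 3:** Let $(w,\Theta)$ be the difference of two solutions, and suppose it vanishes on $(0,t_0)$, where $t_0\ge0$. On $I=(t_0,t_0+\tau)\cap(0,T)$, set
$$y_1=\|w\|_{L^{2/\omega}(I;H^{\omega,3})},\qquad y_2=\|\Theta\|_{L^{2/(1-\sigma)}(I;H^{-\sigma,3/2})}.$$
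Apply (3.5) and the Hardy–Littlewood–Sobolev inequality. Fractional integration of order $\sigma/2$ maps $L^{2/(1-\sigma)}$ to $L^{2/\omega}$. That of order $\omega/2$ maps $L^{2/(2-3\sigma)}$ to $L^{2/(1-\sigma)}$. We obtain
$$y_1\le c(\tau)y_1+Cy_2,\qquad y_2\le c(\tau)(y_1+y_2),$$
where $c(\tau)$ is controlled by the norms (3.4) of the two solutions on $I$. All time exponents are finite, so $c(\tau)\to0$ as $\tau\to0$, uniformly in $t_0$. Hence $y_1=y_2=0$ for small $\tau$. Finitely many such intervals cover $(0,T)$. $\blacksquare$

**Remark 3.2.** The weak solutions of [Gau, Thm. 1.2] lie in the class (1.3), by interpolation. Their temperature equation is tested against $C^\infty(\overline\Omega)$. For these solutions, $\nabla\theta$ and $\theta u$ belong to $L^1(L^{3/2})$, and $\theta_0\in(W^{1,3})'$. The equation therefore extends by density to $W^{1,3}\supset D(\Delta_N^\infty)$. So they satisfy Definition 3.1, and they are unique in every Lipschitz domain.

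### 3.3 Exponential convergence to equilibrium

In case (i), Section 3.1 gives $\|(u,\theta-\bar\theta_0)\|_{E_\infty}\lesssim D$. The norm of $E_\infty$ contains the weight $e^{\mu t}$, so (1.2) follows. The same bound gives exponential decay in $C^\gamma(\overline\Omega)\times L^\infty(\Omega)$, which embeds in $B^0_{3,2}\times B^{-1}_{3/2,2,0}$. This completes the proofs of Theorems 1.1 and 1.2. $\blacksquare$

## Appendix A: Optimality of the exponents

We use the transfer from high to low frequencies familiar from [BP, Ger].

**Proposition A.1.** *Let $3<p\le\infty$ and $1<r<\infty$ satisfy $1/p+1/r\le2/3$, and let $0<T<\infty$. There is no constant $C$ such that*
$$\|\mathsf C(Su_0,Q\theta_0)\|_{L^1((0,T)\times\Omega)}\le C\|u_0\|_{\mathcal V_p}\|\theta_0\|_{\mathcal T_r}\tag{A.1}$$
*for all $u_0\in C^\infty_{c,\sigma}(\Omega)$ and all mean-free $\theta_0\in C_c^\infty(\Omega)$.*

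By (1.4), $\mathsf C(Su_0,Q\theta_0)$ is the quadratic term in the expansion of the temperature at zero data. So the solution map has no $C^2$ extension to a neighbourhood of zero in $\mathcal V_p\times\mathcal T_r$, even with values in $L^1$.

*Proof.* Since $\mathcal T_r$ increases with $r$, we may assume $1/p+1/r=2/3$. Put $\sigma=3/p\in[0,1)$, so that $3/r'=1+\sigma$. Fix a nonzero real $\chi\in C_c^\infty(\Omega)$, and define
$$\begin{aligned}a_N&=N^{-1}\operatorname{curl}\big(\chi\sin(Nx_1)e_2\big)=\chi\cos(Nx_1)e_3+O(1/N),\\b_N&=-N^{-2}\Delta\big(\chi\cos(Nx_1)\big)=\chi\cos(Nx_1)+O(1/N).\end{aligned}$$
For integers $M\ge2$ and $k\ge1$, set $N_j=M^j$ and
$$u_0=\sum_{j=1}^kN_j^{1-\sigma}a_{N_j},\qquad\theta_0=\sum_{j=1}^kN_j^{1+\sigma}b_{N_j}.$$

**Step 1:** We estimate the data. The lacunary sum $\chi\sum_jN_j^{-\sigma}\sin(N_jx_1)$ is bounded in $C^\sigma$ if $\sigma>0$. If $\sigma=0$, its $BMO$ norm is $O(\sqrt k)$. In both cases $\|u_0\|_{\mathcal V_p}\lesssim\sqrt k$.

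Analyticity gives $\|Q_tb_N\|_r\lesssim\min(1,(N^2t)^{-1})$. Since $0<1+\sigma<2$, it follows that $\|\theta_0\|_{\mathcal T_r}\lesssim1$. These bounds are uniform in $M$.

**Step 2:** We approximate the linear flows. By Duhamel's formula,
$$S_ta_N-e^{-N^2t}a_N=\int_0^te^{-N^2(t-s)}S_s(N^2+\Delta)a_N\,ds.$$
Here $(N^2+\Delta)a_N$ is the divergence of a uniformly bounded, compactly supported field. By (2.5) and Young's inequality, the difference is $O(N^{-2})$ in $L^2(\mathbb R_+\times\Omega)$. The same argument applies to $Q_tb_N-e^{-\kappa N^2t}b_N$. In particular, $Sa_N$ and $Qb_N$ are $O(N^{-2})$ in $L^1(0,T;L^2)$, and they are $O(1)$ in $L^\infty(L^2)$.

**Step 3:** Take $\eta\in C_c^\infty([0,T)\times\Omega)$ with $\eta(0,x)=x_3$ near $\operatorname{supp}\chi$. Then
$$\mathcal I:=\iint(Q\theta_0)(Su_0)\cdot\nabla\eta=-\iint\mathsf C(Su_0,Q\theta_0)\,(\partial_t\eta+\kappa\Delta\eta).$$
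So (A.1) would imply $|\mathcal I|\lesssim\sqrt k$, uniformly in $M$.

Expand $\mathcal I$ and let $M\to\infty$ with $k$ fixed. By Step 2, each term with $i\ne j$ is at most
$$CN_i^{1-\sigma}N_j^{1+\sigma}\max(N_i,N_j)^{-2}\le CM^{\sigma-1},$$
which tends to zero. Each diagonal term, with $N=N_j$, equals
$$N^2\iint e^{-(1+\kappa)N^2t}\,b_N\,a_N\cdot\nabla\eta+O(1/N)\longrightarrow\frac1{2(1+\kappa)}\int\chi^2.$$
Thus $\mathcal I\to ck$ with $c>0$ independent of $k$. This contradicts $|\mathcal I|\lesssim\sqrt k$ for large $k$. $\blacksquare$
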